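# KERNEL DIMENSION REDUCTION: THE EXACT RANGE OF CONSISTENCY AND A LIMIT DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

We determine when the kernel dimension reduction (KDR) estimator of Fukumizu, Bach and Jordan [*Ann. Statist.* **37** (2009) 1871–1905] is consistent. For a Gaussian kernel and target dimension $d$, it asymptotically minimizes the population contrast under every distribution if and only if the regularization parameter satisfies $\varepsilon_n\to0$ and $\log(1/\varepsilon_n)=o(n^{1/d}\log n)$. The same condition characterizes convergence of the estimated subspace over the distributions whose contrast is continuous. These include all distributions in which the covariate has a density. For general kernels we weaken the original requirement $n^{1/2}\varepsilon_n\to\infty$ to $\liminf n\varepsilon_n>0$ and remove the moment condition on the covariate. Under smoothness and design conditions, we also prove that KDR is $\sqrt n$-consistent and asymptotically normal, and that a penalized contrast recovers the dimension of the central subspace.

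**1. Introduction.** Let $X\in\mathbb R^m$ be a covariate and $Y$ a response. Sufficient dimension reduction [6, 16] looks for an $m\times d$ matrix $B$ such that

$$Y\perp\!\!\!\perp X\mid B^\top X. \tag{1}$$

When there is a smallest column space with this property, it is called the *central subspace*. Kernel dimension reduction [10] estimates $B$ by minimizing the trace of a regularized empirical conditional covariance operator. It requires neither a model for $Y$ given $X$ nor ellipticity of $X$.

The main theorem of [10], Theorem 6, states that KDR is consistent when the regularization parameter satisfies

$$\varepsilon_n\to0,\qquad n^{1/2}\varepsilon_n\to\infty. \tag{2}$$

It assumes that the kernel space is dense, that the population contrast is continuous, and that the kernel satisfies a Lipschitz condition with a square-integrable envelope. The limit distribution of the estimator and the estimation of $d$ were left open.

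In this paper we replace (2), for the Gaussian kernel, by the necessary and sufficient condition

$$\varepsilon_n\to0,\qquad \log(1/\varepsilon_n)=o(n^{1/d}\log n). \tag{3}$$

Under (3), the population contrast at the estimate converges almost surely to its infimum, with no assumption on the law of $X$. If (3) fails, KDR misses the central subspace for some distribution with a bounded covariate and a binary response. For other kernels we give a sufficient condition in terms of degrees of freedom, which contains the theorem of [10].

We then address the two open problems. For a bounded design and a sufficiently smooth conditional law, we derive a normal limit at rate $\sqrt n$ and a consistent estimator of $d$. These results use $\varepsilon_n$ of the form $\exp(-n^a)$, which lies far outside (2) but within (3).

Later work has carried the consistency theorem to variable selection [3] and to compositional covariates [17]. Both proofs rest on the estimate of [10] that leads to (2). Huang et al. [13] bound the prediction risk of the scalar-response version of KDR. They assume bounded data and a source condition, and take $\varepsilon_n=n^{-\zeta}$ with $\zeta<1$. Chen et al. [4] learn an unconstrained linear map with a fixed ridge. They recover the central mean subspace and its dimension when the relevant and irrelevant parts of $X$ are independent. The gradient-based methods of [11, 22] define different estimators. Normal limits are known for semiparametric least squares built on local smoothers or splines [14, 15], and Xia [21] obtained root-$n$ estimators of the central subspace by local smoothing. Our limit has the familiar form of those in [14, 15]. We know of no earlier limit distribution for KDR, and no necessary condition for its consistency.

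Several of our tools have precedents. Dommel and Lakshmanan [9] used an exponentially small ridge to obtain polynomial rates for Gaussian kernel regression with a fixed bandwidth and no projection. Clipping the fitted function and then counting sign patterns is standard in distribution-free regression [12]. Counterexamples with one component for each of a sparse sequence of sample sizes are modeled on the slow-rate constructions in [7], Chapter 7. Kernel interpolation is known to be inconsistent for prediction in fixed dimension [1], but this does not decide whether the selected subspace is correct.

Section 2 writes KDR as penalized least squares and collects preliminary facts. Section 3 treats consistency, and Section 4 treats the limit distribution and the dimension. Section 5 states what remains open. Two lemmas on the smoothing matrix are proved in the Appendix.

**2. The contrast function.** Hilbert spaces are separable. We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|$ for Hilbert space and operator norms, and $\|\cdot\|_{\rm tr}$ for the trace norm. Constants $C$ do not depend on $n$ and may change from line to line.

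2.1. *Least squares form.* Let $1\le d<m$, and let $\mathbb S^m_d$ be the manifold of $m\times d$ matrices with orthonormal columns. Let $k$ be a bounded continuous positive definite kernel on $\mathbb R^d$, with reproducing kernel Hilbert space $\mathcal H$. The *Gaussian kernel* is $\exp(-|z-z'|^2/2)$. Any other fixed bandwidth is obtained by rescaling $X$.

Let $k_{\mathcal Y}$ be a measurable kernel on the response space, with Hilbert space $\mathcal G$, and put $\Psi=k_{\mathcal Y}(\cdot,Y)$. As in [10], we always assume $E\|\Psi\|^2<\infty$. The observations $(X_i,Y_i)$ are i.i.d., and $\varepsilon_n>0$ is deterministic.

Let $G_B$ be the centered Gram matrix of $B^\top X_1,\dots,B^\top X_n$, and define

$$S_B=n^{-1}\mathbf 1\mathbf 1^\top+G_B(G_B+n\varepsilon_nI)^{-1},\qquad M_B=I-S_B .$$

Then $0\le S_B\le I$. By the usual ridge regression formula, for $y\in\mathbb R^n$,

$$y^\top M_By=\min_{c\in\mathbb R,\ f\in\mathcal H}\Big\{\sum_{i=1}^n\big(y_i-c-f(B^\top X_i)\big)^2+n\varepsilon_n\|f\|^2\Big\}, \tag{4}$$

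and the vector of fitted values is $S_By$.

We need responses other than $\Psi$. Let $T$ be a square-integrable random element of a Hilbert space $\mathcal E$, observed together with $X$, and let $\mathbf T=(T_1,\dots,T_n)$. Matrices act on $\mathcal E^n$ in the obvious way. On $\mathcal E^n$ we write $\langle u,v\rangle=\sum_i\langle u_i,v_i\rangle$ and $|u|^2=\langle u,u\rangle$. Put

$$\widehat R^T_n(B)=n^{-1}\langle\mathbf T,M_B\mathbf T\rangle,\qquad R^T(B)=E\|T-E[T\mid B^\top X]\|^2 .$$

Both quantities add over orthonormal coordinates of $T$. In particular, (4) extends to $\mathcal E^n$, with $c\in\mathcal E$ and $f\in\mathcal H\otimes\mathcal E$. Their square roots are seminorms in $T$, bounded by the empirical and population $L^2$ norms, respectively.

We omit the superscript when $T=\Psi$. If $G_Y$ is the centered Gram matrix of the responses, then

$$\widehat R_n(B)=\varepsilon_n\operatorname{Tr}[G_Y(G_B+n\varepsilon_nI)^{-1}],$$

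which is the empirical contrast of [10]. The *KDR estimator* $\widehat B_n$ is any measurable minimizer of $\widehat R_n$ on $\mathbb S^m_d$. The population contrast is

$$R(B)=E\|\Psi-E[\Psi\mid X]\|^2+E\|E[\Psi\mid X]-E[\Psi\mid B^\top X]\|^2 . \tag{5}$$

When $k_{\mathcal Y}$ is characteristic, the last term vanishes exactly when (1) holds. We write $\mathbb B$ for the set of minimizers of $R$.

2.2. *Assumptions.* The following conditions are versions of the three in [10].

(A-1) $R$ is continuous on $\mathbb S^m_d$.

(A-2) For every $B$, the space $\mathbb R+\mathcal H$ is dense in $L^2$ of the law of $B^\top X$.

(A-3) There are $\alpha>0$ and a finite measurable function $\phi$ such that $\|k(\cdot,B^\top x)-k(\cdot,B'^\top x)\|\le\phi(x)|B-B'|^\alpha$ for all $x,B,B'$.

Continuity of $R$ is what [10] derives from its first assumption. Under (A-2), $R(B)$ is the trace of the conditional covariance operator ([10], Proposition 3). The third assumption of [10], taken with the geodesic distance, is (A-3) with $\alpha=1$ and $E\phi(X)^2<\infty$. The Gaussian kernel satisfies (A-2) and (A-3) for every distribution, with $\alpha=1$ and $\phi(x)=|x|$.

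LEMMA 1. *If the law of $X$ is absolutely continuous, apart from a possible atom at the origin, then $R^T$ is continuous for every $T$.*

PROOF. Let $\mu(X)=E[T\mid X]$. The difference $R^T-R^{\mu(X)}$ is constant. By the seminorm property we may approximate $\mu$ in $L^2$, and so assume that it is bounded and continuous. For an orthogonal matrix $O$,

$$R^{\mu(X)}(OB)=\inf_g\int\|\mu(Ox)-g(B^\top x)\|^2\,dP_{O^\top X}(x),$$

where $g$ ranges over measurable functions bounded by $\sup\|\mu\|$. As $O\to I$, the law $P_{O^\top X}$ tends to $P_X$ in total variation, and $\mu(Ox)\to\mu(x)$ boundedly. The integral therefore converges uniformly in $g$. Every sequence tending to $B$ has the form $O_jB$ with $O_j\to I$. □

Without (A-1), the set $\mathbb B$ can be empty. Take $m=2$ and $d=1$, with $X$ having independent standard normal and Bernoulli$(1/2)$ coordinates, $Y=X$, and $k_{\mathcal Y}$ Gaussian. No projection determines $X$, so $R>0$ everywhere. As $t\downarrow0$, the projection on $(t,1)$ determines $X$ outside an event of vanishing probability, so $\inf R=0$. A distribution-free theorem must therefore be stated in terms of $R(\widehat B_n)$.

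2.3. *Degrees of freedom and polynomials.* Define

$$\mathrm{df}_n(r)=\sup\operatorname{Tr}[K(K+n\varepsilon_nI)^{-1}],$$

where the supremum is over the Gram matrices $K$ of $n$ points in the ball $\{|z|\le r\}$.

LEMMA 2. *Suppose that $\{k(\cdot,z):|z|\le r\}$ lies within distance $\tau$ of an $N$-dimensional subspace of $\mathcal H$. Then the decreasing eigenvalues of every such $K$ satisfy $\sum_{j>N}\lambda_j\le n\tau^2$, and $\mathrm{df}_n(r)\le N+\tau^2/\varepsilon_n$.*

PROOF. Projection on the subspace splits $K$ into positive semidefinite matrices $K_1+K_2$, with $\operatorname{rank}K_1\le N$ and $\operatorname{Tr}K_2\le n\tau^2$. Weyl's inequality gives $\lambda_{N+j}(K)\le\lambda_j(K_2)$. Both assertions follow. □

We use two classical inequalities for a polynomial $Q$ of degree at most $D$ on a convex body $V\subset\mathbb R^\ell$. Markov's inequality [8] states that

$$\|\nabla Q\|_{L^p(V)}\le C_VD^2\|Q\|_{L^p(V)},\qquad p=2,\infty . \tag{6}$$

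The Remez inequality of Brudnyi and Ganzburg [2] states that, for measurable $V'\subset V$ of positive volume,

$$\sup_V|Q|\le\big(4\ell\operatorname{vol}V/\operatorname{vol}V'\big)^D\sup_{V'}|Q| . \tag{7}$$

LEMMA 3. *Let $k$ be Gaussian.*

(i) *Every $j$th derivative of $f\in\mathcal H$ along unit vectors is bounded by $(2^jj!)^{1/2}\|f\|$.*

(ii) *Let $q$ be the Taylor polynomial of $f$ at $0$ of degree $D\ge1$. On $\{|z|\le r\}$,*

$$|f-q|+|\nabla(f-q)|\le\tau_D\|f\|,\qquad \tau_D=C_r^D/\sqrt{D!}.$$

*The hypothesis of Lemma 2 holds with $\tau=\tau_D$ and $N\le(D+1)^d$.*

(iii) *Let $p$ be an $\mathcal E$-valued polynomial of degree at most $D$, where $D\ge2$, with $\|p\|\le1$ on the unit ball. Then $p(z)e^{-|z|^2/2}$ has norm at most $\exp(CD\log D)$ in $\mathcal H\otimes\mathcal E$, where $C$ depends only on $d$.*

PROOF. Let $\omega\sim N(0,I_d)$. The derivative functional along unit vectors $v_1,\dots,v_j$ has squared norm $E\prod_l(\omega^\top v_l)^2\le E\omega_1^{2j}\le2^jj!$. This proves (i), and Taylor's formula gives the bound in (ii). The functional $f\mapsto q(z)$ is a combination of the derivatives at $0$ of order at most $D$, which gives the rest of (ii).

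The functions $z^\beta e^{-|z|^2/2}/\sqrt{\beta!}$ are orthonormal in $\mathcal H$ ([19], Section 4.4). Hence the squared norm in (iii) is $\sum_\beta\|\partial^\beta p(0)\|^2/\beta!$. Applying (6) repeatedly to $\langle p,g\rangle$, for unit vectors $g\in\mathcal E$, gives $\|\partial^\beta p(0)\|\le(CD^2)^{|\beta|}$. □

**3. Consistency.** We first state the results, then prove sufficiency and necessity in turn.

3.1. *Main results.*

THEOREM 4. *Let $1\le d<m$, let $k$ be Gaussian, and suppose that $y\mapsto k_{\mathcal Y}(\cdot,y)$ is not constant. The following statements about $(\varepsilon_n)$ are equivalent.*

(a) *$\varepsilon_n\to0$ and $\log(1/\varepsilon_n)=o(n^{1/d}\log n)$.*

(b) *For every distribution, $R(\widehat B_n)\to\inf R$ almost surely.*

(c) *For every distribution satisfying* (A-1), *$\operatorname{dist}(\widehat B_n,\mathbb B)\to0$ almost surely.*

(d) *$\operatorname{dist}(\widehat B_n,\mathbb B)\to0$ in probability whenever* (A-1) *holds, $X$ is bounded, $Y$ takes two values, and $\mathbb B$ is the set of orthonormal bases of a $d$-dimensional central subspace.*

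Suppose in particular that $X$ has a density, that $k_{\mathcal Y}$ is characteristic, and that the central subspace has dimension $d$. By Lemma 1, condition (a) alone then makes KDR strongly consistent for that subspace.

THEOREM 5. *Let $k$ be bounded and continuous, and assume* (A-2) *and* (A-3). *Suppose that $\varepsilon_n\to0$ and*

$$\log(1/\varepsilon_n)=o(n),\qquad \mathrm{df}_n(r)=o(n)\quad\text{for every }r. \tag{8}$$

*Then $R(\widehat B_n)\to\inf R$ almost surely. If* (A-1) *also holds, then $\operatorname{dist}(\widehat B_n,\mathbb B)\to0$ almost surely. Condition* (8) *holds whenever $\liminf n\varepsilon_n>0$.*

The proof is unchanged if $X$ lies in a ball and $k$ is defined only on the corresponding ball of $\mathbb R^d$.

Smoother kernels allow a wider range. If $z\mapsto k(\cdot,z)$ is $\alpha$-Hölder, a net of $N$ points gives $\tau\le C_rN^{-\alpha/d}$ in Lemma 2. Taking $N=\lceil\theta n\rceil$ with $\theta$ arbitrarily small shows that (8) follows from $n^{1+2\alpha/d}\varepsilon_n\to\infty$. This covers the Laplace kernel, for which $\alpha=1/2$.

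3.2. *Proof of sufficiency.* The argument in [10] compares covariance operators and loses a factor $1/\varepsilon_n$. We avoid this loss by bounding the empirical contrast from below by the error of a clipped fit.

PROPOSITION 6. *Assume the conditions of Theorem 5 other than* (A-1), *or assume that $k$ is Gaussian and* (3) *holds. For every square-integrable $T$, each of the following holds almost surely.*

(i) $\limsup_n\sup_B\{R^T(B)-\widehat R^T_n(B)\}\le0$.

(ii) *For a fixed $B$, $\limsup_n\widehat R^T_n(B)\le R^T(B)$.*

(iii) *If $R^T$ is continuous, then $\sup_B|\widehat R^T_n(B)-R^T(B)|\to0$.*

Let $[t]=\max(-1,\min(t,1))$, and define

$$\mathcal F_n=\big\{x\mapsto[c+f(B^\top x)]:\ c\in\mathbb R,\ \|f\|\le\varepsilon_n^{-1/2},\ B\in\mathbb S^m_d\big\}.$$

Put $\mathcal X_r=\{x:|x|\le r,\ \phi(x)\le r\}$.

LEMMA 7. *Under the assumptions of Proposition 6, fix $r$ and $\eta\in(0,1)$. Uniformly in $x_1,\dots,x_n\in\mathcal X_r$, the set $\{(\varphi(x_i))_{i\le n}:\varphi\in\mathcal F_n\}$ is covered by $e^{o(n)}$ Euclidean balls of radius $3\eta\sqrt n$ with centers in $[-1,1]^n$.*

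PROOF. Let $\Lambda=\{-1,-1+\eta,\dots\}\cap[-1,1]$. For $v\in\mathbb R^n$, round each $[v_i]$ down to $\Lambda$. The error in each coordinate is at most $\eta$. The rounded vector is determined by which of the inequalities $v_i\ge t$, $t\in\Lambda$, hold. If $v$ ranges over an $N$-dimensional space, these patterns form a class of VC dimension at most $N$. By Sauer's lemma their number is at most $(en|\Lambda|/N)^N$ ([7], Chapter 13).

First assume (8). Choose a net of $\mathbb S^m_d$ with mesh $(\eta\varepsilon_n^{1/2}/r)^{1/\alpha}$. It has $e^{o(n)}$ points. By (A-3), moving $B$ to the net changes each $f(B^\top x_i)$ by at most $\eta$.

Fix $B$ in the net, and let $K$ be the Gram matrix of the points $B^\top x_i$. The vector $(f(B^\top x_i))_i$ has the form $K^{1/2}w$ with $|w|\le\varepsilon_n^{-1/2}$. Consider the span of $\mathbf 1$ and the eigenvectors of $K$ whose eigenvalues exceed $\eta^2n\varepsilon_n$. The vector $(c+f(B^\top x_i))_i$ lies within $\eta\sqrt n$ of this space, whose dimension is at most

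$$1+(1+\eta^{-2})\,\mathrm{df}_n(r)=o(n).$$

The space therefore yields $e^{o(n)}$ rounded vectors. Taking the union over the net proves the lemma under (8).

Now let $k$ be Gaussian and assume (3). Fix a small $\theta>0$ and put $D=\lceil\theta n^{1/d}\rceil$. Since $\log D!\sim(\theta/d)n^{1/d}\log n$, we have $\tau_D^2/\varepsilon_n\to0$. Lemmas 2 and 3 give $\mathrm{df}_n(r)\le(\theta^d+o(1))n$. As $\theta$ is arbitrary, (8) holds when $d\ge2$.

When $d=1$, the net may be too large, and we count orderings instead. For large $n$, Lemma 3 shows that $c+f$ is within $\eta$ of a polynomial $q$ of degree at most $D$ on $[-r,r]$. By Sauer's lemma, applied to the inequalities $b^\top(x_i-x_j)\ge0$, the vectors $b\in\mathbb R^m$ induce at most $(n^2+1)^m$ weak orderings of the points. Along any one ordering, the indicator of $q(b^\top x_i)\ge t$ changes value at most $D$ times. The number of rounded vectors is thus at most

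$$(n^2+1)^m\{2(en/D)^D\}^{|\Lambda|}=\exp\{n(|\Lambda|\theta\log(e/\theta)+o(1))\}.$$

Letting $\theta\downarrow0$ finishes the proof. □

PROOF OF PROPOSITION 6. For (i), the seminorm property and the strong law allow us to approximate $T$ by a bounded element with finitely many coordinates. By additivity and scaling, we may then assume that $T$ is real and $|T|\le1$.

The minimizer in (4) now satisfies $\varepsilon_n\|f\|^2\le1$, and clipping does not increase any squared residual. Moreover, every function of $B^\top X$ has mean squared error at least $R^T(B)$. Hence

$$\sup_B\{R^T(B)-\widehat R^T_n(B)\}\le\Delta_n:=\sup_{\varphi\in\mathcal F_n}\Big|\frac1n\sum_i(T_i-\varphi(X_i))^2-E(T-\varphi(X))^2\Big| .$$

The losses lie in $[0,4]$ and are $4$-Lipschitz in $\varphi$. Symmetrize, and replace each $X_i\notin\mathcal X_r$ by a fixed point of $\mathcal X_r$. Lemma 7 and Hoeffding's maximal inequality for a finite class give

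$$\limsup_nE\Delta_n\le8\Pr(X\notin\mathcal X_r)+24\eta .$$

Thus $E\Delta_n\to0$. Changing one observation changes $\Delta_n$ by at most $4/n$. McDiarmid's inequality and the Borel–Cantelli lemma now give $\Delta_n\to0$ almost surely.

For (ii), fix $B$ and $\eta>0$. By (A-2), there are $c\in\mathcal E$ and $f\in\mathcal H\otimes\mathcal E$ with $E\|T-c-f(B^\top X)\|^2<R^T(B)+\eta$. The function $f$ is bounded and continuous. By dominated convergence, some neighborhood $U$ of $B$ satisfies

$$E\sup_{B'\in U}\|T-c-f(B'^\top X)\|^2<R^T(B)+\eta .$$

Since $\varepsilon_n\|f\|^2\to0$, (4) and the strong law give $\limsup_n\sup_U\widehat R^T_n\le R^T(B)+\eta$. This proves (ii).

If $R^T$ is continuous, shrink $U$ so that $R^T>R^T(B)-\eta$ on $U$. A finite subcover, together with (i), gives (iii). □

PROOF OF THEOREM 5 AND OF (a)⇒(b)⇒(c)⇒(d). For each fixed $B$, Proposition 6 gives

$$\limsup R(\widehat B_n)\le\limsup\widehat R_n(\widehat B_n)\le\limsup\widehat R_n(B)\le R(B)$$

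almost surely. Letting $B$ run through a minimizing sequence yields $R(\widehat B_n)\to\inf R$. Under (A-1), compactness converts this into convergence to $\mathbb B$. The implication (c)⇒(d) is immediate.

Finally, $\{k(\cdot,z):|z|\le r\}$ is compact, so Lemma 2 applies with every $\tau>0$ and some $N=N(\tau)$. If $\varepsilon_n\ge c/n$ for some $c>0$, then $\mathrm{df}_n(r)\le N(\tau)+\tau^2n/c$. This gives (8). □

3.3. *Proof of necessity.* Choose two responses with different images in $\mathcal G$, and call them $0$ and $1$. When $Y$ takes only these values, $\widehat R_n$ and $R$ are the same positive multiple of the scalar contrasts $\widehat R^Y_n$ and $R^Y$. We work with the scalar contrasts. The first lemma identifies the target in our examples.

LEMMA 8. *Let $B_0\in\mathbb S^m_d$ and $Y=1\{B_0^\top X\in\mathcal O\}$, where $\mathcal O$ is nonempty, bounded, open and convex. Suppose that $X$ has a positive density component on a neighborhood of $B_0\overline{\mathcal O}$. Then $\operatorname{span}B_0$ is the central subspace, and $\mathbb B$ is the set of its orthonormal bases.*

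PROOF. Since $Y$ is a function of $X$, both (1) and $R^Y(B)=0$ say that $Y$ is almost surely a function of $B^\top X$. Suppose this holds, and that $B^\top w=0$ but $B_0^\top w\ne0$.

A ray from a point of $\mathcal O$ in the direction $B_0^\top w$ leaves $\mathcal O$ at some point $z$. For small $t>0$, the function $1\{B_0^\top x\in\mathcal O\}$ equals $1$ near $B_0z-tw$ and $0$ near $B_0z+tw$. It is therefore not almost everywhere a function of $B^\top x$ near $B_0z$, a contradiction. Hence $\operatorname{span}B\supset\operatorname{span}B_0$. □

The next lemma bounds the cost of interpolating a random sample.

LEMMA 9. *There is a constant $C_d$, depending only on $d$, with the following property. Let $Z_1,\dots,Z_N$ be i.i.d. from a fixed bounded density on the unit ball of $\mathbb R^d$. With probability tending to one, the Gaussian space $\mathcal H$ contains functions $\ell_1,\dots,\ell_N$ such that*

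$$\ell_i(Z_j)=1\{i=j\},\quad \ell_i(0)=0,\quad\nabla\ell_i(0)=0,\quad \sum_i\|\ell_i\|\le\exp(C_dN^{1/d}\log N).$$

PROOF. Put $D=\lceil dN^{1/d}\rceil$, so that $\binom{D+d}{d}\ge N$. Using only $(Z_j)_{j\ne i}$, choose a nonzero polynomial $q_i$ of degree at most $D$ that vanishes at these points. Let $p_i(z)=|z|^2q_i(z)$, scaled so that $|p_i|$ has maximum $1$ on the unit ball.

By (7), the subset of the ball where $|p_i|\le N^{-2(D+2)}$ has relative volume at most $4dN^{-2}$. The point $Z_i$ is independent of $p_i$. Hence, with probability $1-O(1/N)$, we have $|p_i(Z_i)|>N^{-2(D+2)}$ for all $i$. Set

$$\ell_i(z)=\frac{p_i(z)e^{-|z|^2/2}}{p_i(Z_i)e^{-|Z_i|^2/2}}$$

and apply Lemma 3(iii). □

PROOF OF (d)⇒(a). We treat the two ways in which (a) can fail. Let $e_1,e_2,\dots$ denote coordinate vectors.

*Case 1: $\varepsilon_n\ge\varepsilon_*>0$ along a subsequence.* Let $U$ and $V$ be independent and uniform on the unit ball of $\mathbb R^d$ and on $[-1,1]^{m-d}$, respectively. For a small $\eta>0$, put

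$$Y=1\{|U|<1/2\},\qquad X=(\eta U,\ V+\tfrac12Ye_1).$$

By Lemmas 1 and 8, this distribution is of the type in (d), with $B_0=(e_1,\dots,e_d)$. Let

$$h_n(B)=\Big\|\frac1n\sum_i(Y_i-\bar Y)k(\cdot,B^\top X_i)\Big\|^2 .$$

Since $0\le G_B\le nI$, the sample variance of $Y$ minus $\widehat R^Y_n(B)$ lies between $h_n(B)/(1+\varepsilon_n)$ and $h_n(B)/\varepsilon_n$.

If $\operatorname{dist}(B,\mathbb B)\le\eta$, then $|B^\top X|\le C\eta$, with $C$ independent of $\eta$. Using $\|k(\cdot,z)-k(\cdot,0)\|\le|z|$, we get $h_n(B)\le C^2\eta^2$.

For $B_1=(e_{d+1},e_2,\dots,e_d)$, the quantity $h_n(B_1)$ converges almost surely to a continuous function of $\eta$. This function is positive at $\eta=0$, because $k$ is characteristic and $e_{d+1}^\top X$ depends on $Y$. Thus, for small enough $\eta$, the matrix $B_1$ eventually has a smaller contrast along the subsequence than every $B$ within $\eta$ of $\mathbb B$. This contradicts (d).

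*Case 2: $\varepsilon_n\to0$, and $\log(1/\varepsilon_n)\ge\gamma n^{1/d}\log n$ along a subsequence, for some $\gamma>0$.* We construct a distribution on which the estimator can interpolate most of the data almost for free. A tiny cluster of observations then decides which subspace is selected.

Let $u=(1,-1,\dots,-1)^\top/\sqrt m$. Choose $B_0\in\mathbb S^m_d$ with first column $u$ and all columns orthogonal to $e_1+e_2$. Then

$$\operatorname{dist}(e_1,\operatorname{span}B_0)\ge1/\sqrt2 . \tag{9}$$

Put $Y=1\{u^\top X>0,\ |B_0^\top X|<1/2\}$ and $B_1=(e_1,\dots,e_d)$. Fix $p_0\in(0,1/4)$ so small that $C_d(3p_0)^{1/d}\le\gamma/12$.

We will choose $n_1<n_2<\cdots$ from the subsequence. Write $p_j=n_j^{-1/2}$ and $\delta_j=\varepsilon_{n_j}^{1/3}$ for $j\ge1$. The law of $X$ is a mixture of the following components.

- Level $0$ has mass $p_0$ and is uniform on the unit ball.
- Level $j\ge1$ consists of the $m$ balls with centers $\delta_je_1,\dots,\delta_je_m$ and radius $\varepsilon_{n_j}$. Each ball carries mass $p_j$, uniformly distributed.
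- The remaining mass is at the origin.

We require $n_{j+1}\ge n_j^4$. We take $n_1$ so large that $m\sum_{j\ge1}p_j\le p_0$, and that $\delta_j<1/4$ and $\varepsilon_{n_j}<\delta_j/\sqrt m$ for all $j$. Then $Y=1$ on the first ball of each level $j\ge1$, while $Y=0$ on the other balls and at the origin.

Conditionally on $X$ coming from a level below $j$, the variable $B_1^\top X$ has a bounded density on the unit ball. This density does not depend on $n_j,n_{j+1},\dots$. We can therefore choose $n_j$ so large that Lemma 9, applied to this density, fails with probability at most $1/j$ for each $N\ge p_0n_j/2$. This completes the construction. By Lemmas 1 and 8, the distribution is of the type in (d).

Now write $n=n_j$, $\varepsilon=\varepsilon_{n_j}$ and $\delta=\delta_j$. With probability tending to one as $j\to\infty$, all of the following hold.

- No observation comes from a level above $j$.
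- The origin and each ball of level $j$ are observed.
- The number $N$ of observations from levels below $j$ lies in $[p_0n/2,\,3p_0n]$.
- The projections $Z_i=B_1^\top X_i$ of these $N$ observations admit the functions of Lemma 9.

On this event $\sum_i\|\ell_i\|\le\varepsilon^{-1/12}$, by the choice of $p_0$. Define

$$f_0(z)=\delta^{-1}z_1e^{-|z|^2/2},\qquad f_1=\sum_{i=1}^N(Y_i-f_0(Z_i))\ell_i .$$

Then $\|f_0\|=\delta^{-1}$ and $\|f_1\|\le2\delta^{-1}\varepsilon^{-1/12}$. The sum $f_0+f_1$ fits the origin and the lower levels exactly.

On level $j$ we have $f_0(B_1^\top X)=Y+O(\delta^2)$. The function $f_1$ and its gradient vanish at $0$, so Lemma 3(i) gives $f_1(B_1^\top X)=O(\delta^2\|f_1\|)=O(\varepsilon^{1/4})$ on that level. Since $\varepsilon\|f_0+f_1\|^2\le9\varepsilon^{1/6}$, we conclude that

$$\widehat R^Y_n(\widehat B_n)\le\widehat R^Y_n(B_1)=O(\varepsilon^{1/6}).$$

Let $(c,f)$ attain (4) at $\widehat B_n$. Then $\|f\|\le\varepsilon^{-1/2}$ for large $j$, and every squared residual is $O(n\varepsilon^{1/6})=o(1)$. Put $c'=c+f(0)$ and $b=\widehat B_n\nabla f(0)$. By Lemma 3(i), the fitted value on the $l$th ball of level $j$ is

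$$c'+\delta b_l+O\big((\delta^2+\varepsilon)\|f\|\big)=c'+\delta b_l+O(\varepsilon^{1/6}).$$

The observation at the origin forces $c'=o(1)$. The observations in the $m$ balls then force $\delta b=e_1+o(1)$. But $\delta b\in\operatorname{span}\widehat B_n$. By (9), $\widehat B_n$ stays a fixed distance from $\mathbb B$, with probability tending to one along $(n_j)$. This contradicts (d). □

**4. Limit distribution and choice of dimension.** Throughout this section $k$ is Gaussian, so the contrast depends on $B$ only through its span.

4.1. *Main result.* Put $s_0=\max(m,d+2)$. We assume the following.

(B-1) $X$ takes values in a finite union of convex bodies, on which its density is bounded above and away from zero. The kernel $k_{\mathcal Y}$ is bounded.

(B-2) $E[\Psi\mid X]=F(B_0^\top X)$ for some $B_0\in\mathbb S^m_d$ and some $F:\mathbb R^d\to\mathcal G$ of class $C^s$, where $s>s_0$ is an integer. No nonzero $v\in\mathbb R^d$ satisfies $F'(B_0^\top X)v=0$ almost surely.

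When the support of $X$ is convex, the last requirement says only that $F$ cannot be reduced to fewer than $d$ linear coordinates. The smoothness requirement holds, for example, if $k_{\mathcal Y}$ is Gaussian and

$$Y=g_1(B_0^\top X)+g_2(B_0^\top X)\zeta,$$

where $g_1,g_2\in C^s$ and $\zeta$ is independent of $X$ with $E|\zeta|^s<\infty$. We assume nothing about the linearity or smoothness of $E[X\mid B_0^\top X]$.

Complete $B_0$ to an orthogonal matrix $(B_0,B_\perp)$, and put

$$Z=B_0^\top X,\qquad W=B_\perp^\top X,\qquad\xi=\Psi-F(Z).$$

Subspaces near $\operatorname{span}B_0$ are uniquely of the form $\operatorname{span}(B_0+B_\perp A)$, with $A\in\mathbb R^{(m-d)\times d}$. Define a random linear map from these matrices to $\mathcal G$ by

$$JA=F'(Z)A^\top(W-E[W\mid Z]).$$

Let $H=E[J^*J]$, and let $\Omega$ be the covariance of $J^*\xi$.

THEOREM 10. *Assume* (B-1) *and* (B-2), *and let*

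$$\log(1/\varepsilon_n)=n^{a+o(1)},\qquad \frac1{2s}<a<\frac1{2s_0}.$$

(i) *The operator $H$ is invertible. With probability tending to one, $\operatorname{span}\widehat B_n=\operatorname{span}(B_0+B_\perp\widehat A_n)$, where*

$$\sqrt n\,\widehat A_n=H^{-1}\frac1{\sqrt n}\sum_{i=1}^nJ_i^*\xi_i+o_p(1)\ \Longrightarrow\ N(0,H^{-1}\Omega H^{-1}).$$

(ii) *Let $\widehat d_n$ minimize*

$$\min_{B\in\mathbb S^m_{d'}}\widehat R_n(B)+d'n^{-1/2}$$

*over $1\le d'\le m$, using the Gaussian kernel and the same $\varepsilon_n$ in each dimension. Then $\Pr(\widehat d_n=d)\to1$.*

If $F$ is infinitely differentiable, any $a\in(0,1/(2s_0))$ is allowed. In particular, $\varepsilon_n=\exp(-n^{1/(2m+3)})$ then works for every $d<m$.

4.2. *Proof of the limit theorem.* We use three lemmas, all under the assumptions of Theorem 10. The first gives identifiability.

LEMMA 11. *If $B\in\mathbb S^m_{d'}$ and $R(B)\le R(B_0)$, then $\operatorname{span}B\supset\operatorname{span}B_0$. Moreover, $H$ is positive definite.*

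PROOF. By (5), $F(B_0^\top x)$ agrees almost everywhere on the support with a function of $B^\top x$. By continuity, it is locally constant along any $w$ with $B^\top w=0$ in the interior of each convex body. Hence $F'(Z)B_0^\top w=0$ almost surely, and (B-2) gives $B_0^\top w=0$.

Since $(Z,W)$ has a density, $\operatorname{Cov}(W\mid Z)$ is almost surely nonsingular. Thus $E\|JA\|^2=0$ implies $F'(Z)A^\top=0$ almost surely, and hence $A=0$. □

Put $D=\lceil\log(1/\varepsilon_n)\rceil$. The upper bound on $a$ gives

$$D^{s_0}\log n=o(\sqrt n). \tag{10}$$

The next lemma shows that the smoothing matrix varies slowly with $B$, even though the ridge is exponentially small. The one after it controls the bias. Both are proved in the Appendix.

LEMMA 12. *Let $1\le d'\le m$. For large $n$, $\operatorname{Tr}S_B\le CD^{d'}$ for all $B\in\mathbb S^m_{d'}$. With probability tending to one, all $B,B'\in\mathbb S^m_{d'}$ satisfy*

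$$\|M_B-M_{B'}\|\le CD^2|B-B'|,\qquad\|M_B-M_{B'}\|_{\rm tr}\le CD^{d'+2}|B-B'| .$$

LEMMA 13. *Let $\mu_B=(F(B^\top X_i))_{i\le n}$. There is $\kappa>0$ such that, for large $n$, $|M_B^{1/2}\mu_B|\le n^{-\kappa}$ for all $B\in\mathbb S^m_d$.*

We also need two noise bounds. Given the covariates, the entries of $\boldsymbol\xi=(\xi_1,\dots,\xi_n)$ are independent, centered and uniformly bounded. Consider polynomially many vectors $v\in\mathcal G^n$ and symmetric matrices $Q$, all determined by the covariates. With probability tending to one, they simultaneously satisfy

$$|\langle\boldsymbol\xi,v\rangle|\le C\sqrt{\log n}\,|v|,\qquad|\langle\boldsymbol\xi,Q\boldsymbol\xi\rangle|\le C(\log n)\|Q\|_{\rm tr}. \tag{11}$$

The first bound follows from Hoeffding's inequality and a union bound. For the second, diagonalize $Q$. For each unit eigenvector $u$, apply the Hilbert space version of Hoeffding's inequality [18], which gives $\Pr(\|\sum_iu_i\xi_i\|>Ct)\le2e^{-t^2/2}$.

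PROOF OF THEOREM 10(i). By Theorem 4 and Lemmas 1 and 11, $\widehat A_n$ exists with probability tending to one and converges to zero. Choose $\rho_n\to0$ with $\rho_n\ge n^{-1/4}$ and $\Pr(|\widehat A_n|\le\rho_n)\to1$. Write

$$B(A)=(B_0+B_\perp A)(I+A^\top A)^{-1/2},\qquad M_0=M_{B_0},\qquad\Gamma_n=n^{-1/2}\sum_iJ_i^*\xi_i .$$

We claim that, uniformly in $|A|\le\rho_n$,

$$n\widehat R_n(B(A))=\langle\boldsymbol\xi,M_0\boldsymbol\xi\rangle+n\langle A,HA\rangle-2\sqrt n\langle A,\Gamma_n\rangle+o_p(1+n|A|^2). \tag{12}$$

By Lemma 12, the left side is Lipschitz in $A$ with constant $O_p(nD^2)$. The explicit terms on the right have Lipschitz constant $O_p(n)$. It therefore suffices to prove (12) on a net of mesh $n^{-3}$, where (11) is available.

Write $B=B(A)$ and $g_A=(F'(Z_i)A^\top W_i)_{i\le n}$. Since $B^\top X=Z+A^\top W+O(|A|^2)$, Taylor's formula gives

$$\boldsymbol\Psi=\boldsymbol\xi-g_A+v_A,\qquad |v_A-\mu_B|\le C\sqrt n|A|^2 .$$

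Also $|g_A|\le C\sqrt n|A|$. By Lemma 13,

$$|M_B^{1/2}v_A|\le n^{-\kappa}+C\sqrt n|A|^2 .$$

Expand $n\widehat R_n(B)=\langle\boldsymbol\Psi,M_B\boldsymbol\Psi\rangle$. By (11) and the Cauchy–Schwarz inequality, the terms containing $v_A$ are bounded in total by

$$C\big(\sqrt{\log n}+\sqrt n|A|\big)\big(n^{-\kappa}+\sqrt n|A|^2\big)=o(1+n|A|^2).$$

Next, Lemma 12, (10) and (11) give

$$|\langle\boldsymbol\xi,(M_B-M_0)\boldsymbol\xi\rangle|\le CD^{d+2}(\log n)|A|=o(\sqrt n|A|),$$

$$|\langle\boldsymbol\xi,(M_B-M_0)g_A\rangle|\le CD^2\sqrt{n\log n}\,|A|^2=o(n|A|^2).$$

It remains to evaluate $\langle g_A,M_Bg_A\rangle$ and $\langle\boldsymbol\xi,M_0g_A\rangle$.

For a fixed matrix $A'$, consider the response $T=F'(Z)A'^\top W$. By Lemma 1, $R^T$ is continuous, and $R^T(B_0)=\langle A',HA'\rangle$. Apply Proposition 6(iii) with $A'$ running through a basis and the pairwise sums of its elements. Polarization yields

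$$\langle g_A,M_Bg_A\rangle=n\langle A,HA\rangle+o_p(n|A|^2),$$

uniformly in $|A|\le\rho_n$.

For the linear term, fix $A$ in a basis. Write $g_A=\tilde g+\bar g$, where $\tilde g_i=J_iA$ and $\bar g_i$ is a bounded function of $Z_i$. Then

$$M_0g_A-\tilde g=M_0\bar g-S_{B_0}\tilde g .$$

Proposition 6(ii) gives $|M_0\bar g|^2\le\langle\bar g,M_0\bar g\rangle=o_p(n)$. Given $Z_1,\dots,Z_n$, the matrix $S_{B_0}$ is fixed, and the $\tilde g_i$ are independent, centered and bounded. Hence

$$E|S_{B_0}\tilde g|^2\le CE\operatorname{Tr}S_{B_0}^2\le CD^d=o(n).$$

Thus $\langle\boldsymbol\xi,M_0g_A-\tilde g\rangle$ has mean zero and variance $o_p(n)$ given the covariates. By linearity,

$$\langle\boldsymbol\xi,M_0g_A\rangle=\sqrt n\langle A,\Gamma_n\rangle+o_p(\sqrt n|A|)$$

uniformly in $A$. Since $\sqrt n|A|\le1+n|A|^2$, this proves (12).

Put $A_n^*=n^{-1/2}H^{-1}\Gamma_n=O_p(n^{-1/2})$. Comparing (12) at $\widehat A_n$ and at $A_n^*$ gives

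$$n\langle\widehat A_n-A_n^*,H(\widehat A_n-A_n^*)\rangle\le o_p(1+n|\widehat A_n|^2).$$

As $H$ is positive definite, $\sqrt n(\widehat A_n-A_n^*)\to0$ in probability. The central limit theorem for $\Gamma_n$ completes the proof. □

PROOF OF THEOREM 10(ii). Condition (3) holds in every dimension. For $d'\le d$, Proposition 6(iii) shows that the minimum of $\widehat R_n$ converges to the minimum of $R$. By Lemmas 1 and 11, this limit is strictly larger for $d'<d$ than for $d'=d$. Hence $\Pr(\widehat d_n<d)\to0$.

Let $\mu=\mu_{B_0}$. Lemma 13 and (11) give

$$n\widehat R_n(B_0)\le|\boldsymbol\xi|^2+o_p(1).$$

For $d'>d$ and $B$ in an $n^{-3}$-net of $\mathbb S^m_{d'}$, put $t=|M_B^{1/2}\mu|$. By (11) and Lemma 12, with probability tending to one,

$$\begin{aligned}n\widehat R_n(B)&=|\boldsymbol\xi|^2-\langle\boldsymbol\xi,S_B\boldsymbol\xi\rangle+2\langle\boldsymbol\xi,M_B\mu\rangle+t^2\\&\ge|\boldsymbol\xi|^2-CD^m\log n-Ct\sqrt{\log n}+t^2\\&\ge|\boldsymbol\xi|^2-C'D^m\log n .\end{aligned}$$

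Lemma 12 extends this bound to all $B$. By (10), extra dimensions reduce the contrast by only $o_p(n^{-1/2})$, which is less than their penalty. □

**5. Conclusions.** For the Gaussian kernel with a fixed bandwidth, (3) is the exact condition under which the global minimizer of the KDR contrast is consistent for all distributions. Part of this range gives root-$n$ normal limits and consistent selection of the dimension.

Three questions remain open. First, we have proved necessity only for the Gaussian kernel, and we do not know whether (8) is sharp for other kernels. Second, the distribution in Case 2 of Section 3.3 has an atom. We have not excluded a wider range of $\varepsilon_n$ over the smaller class of covariates with a density. Third, Theorem 10 needs a bounded design and more than $\max(m,d+2)$ derivatives. The dependence on $m$ enters through the comparison of empirical and population norms in the Appendix, and we do not claim that it is necessary.

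## APPENDIX: PROPERTIES OF THE SMOOTHING MATRIX

Fix $r\ge1$ with $|X|\le r$ almost surely. Write $\|\cdot\|_n$ for the empirical $L^2$ norm at $X_1,\dots,X_n$.

PROOF OF LEMMA 12. For large $n$, the constant of Lemma 3 satisfies $\tau_D\le e^{-D}\le\varepsilon_n$. Centering does not increase the ordered eigenvalues of a Gram matrix. Lemmas 2 and 3 therefore give

$$\operatorname{Tr}S_B\le\operatorname{Tr}S_B^{1/2}\le1+(D+1)^{d'}+n\varepsilon_n^{1/2}\le CD^{d'}. \tag{13}$$

We next prove an empirical form of Markov's inequality. Let $Q$ be a polynomial of degree at most $D$ on $\mathbb R^m$. On each convex body in (B-1), consider a point where $|Q|$ is maximal. By (6) with $p=\infty$, $|Q|$ is at least half its maximum on a copy of the body shrunk toward that point by a factor of order $D^{-2}$. Hence, on the support of $X$,

$$\sup|Q|^2\le CD^{2m}\,EQ(X)^2 .$$

We use Theorem 1 of [5]. If every element of an $N$-dimensional function space satisfies $\sup|Q|^2\le\lambda EQ(X)^2$, then

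$$\tfrac12EQ(X)^2\le\|Q\|_n^2\le\tfrac32EQ(X)^2$$

holds simultaneously on that space with probability at least $1-2Ne^{-cn/\lambda}$, for an absolute constant $c>0$. For our polynomials, this probability tends to one by (10). On this event, (6) with $p=2$, summed over the convex bodies, gives

$$\|\nabla Q\|_n\le CD^2\|Q\|_n$$

for all $Q$ of degree at most $D$.

Apply this to $Q(x)=c+q(B^\top x)$, where $q$ is the Taylor polynomial of $f\in\mathcal H$. The columns of $B$ are orthonormal, so $|\nabla Q(x)|=|(\nabla q)(B^\top x)|$. Lemma 3(ii) now yields, for all $B$, $c$ and $f$,

$$\|(\nabla f)(B^\top\cdot)\|_n^2\le CD^4\big\{\|c+f(B^\top\cdot)\|_n^2+\varepsilon_n\|f\|^2\big\}. \tag{14}$$

Let $B$ move along a smooth curve with velocity $\dot B$, and abbreviate $M=M_B$ and $S=S_B$. For $y\in\mathbb R^n$, let $(c_y,f_y)$ be the minimizer in (4), which is linear in $y$. Define a matrix $L$ by

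$$(Ly)_i=\nabla f_y(B^\top X_i)^\top\dot B^\top X_i .$$

As a function of $B$, the objective in (4) with $(c_y,f_y)$ held fixed lies above $y^\top M_By$ and touches it at the current point. Both functions are differentiable, so their derivatives agree. The residual vector is $My$, and hence $y^\top\dot My=-2y^\top MLy$. That is,

$$\dot M=-(ML+L^\top M).$$

By (4), $n\varepsilon_n\|f_y\|^2=y^\top(M-M^2)y$, so that

$$|Sy|^2+n\varepsilon_n\|f_y\|^2=y^\top Sy .$$

Inequality (14) thus gives $L^\top L\le CD^4|\dot B|^2S$. Comparing singular values and using (13), we obtain

$$\|\dot M\|\le CD^2|\dot B|,\qquad\|\dot M\|_{\rm tr}\le CD^2|\dot B|\operatorname{Tr}S^{1/2}\le CD^{d'+2}|\dot B| .$$

Nearby points $B,B'$ of the manifold are joined by a curve of length at most $2|B-B'|$, and integration proves the lemma for them. For points at least a fixed distance apart, it follows from $0\le S_B\le I$ and (13). □

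PROOF OF LEMMA 13. Let $D'=\lfloor D/\log^2n\rfloor=n^{a+o(1)}$. Jackson's theorem ([20], Chapter 5) approximates a $C^s$ function on a cube by polynomials of degree at most $D'$, with uniform error at most $CD'^{-s}$ times its $C^s$ norm. The approximants are given by bounded linear operators, so the theorem extends to $\mathcal G$-valued functions by taking inner products with unit vectors.

Apply it to $e^{|z|^2/2}F(z)$ on $[-r,r]^d$, and let $p$ be the resulting polynomial. Then $f(z)=p(z)e^{-|z|^2/2}$ is within $CD'^{-s}$ of $F$ on that cube. Since $p$ is bounded there uniformly in $n$, Lemma 3(iii) gives

$$\log\|f\|\le CD'\log D'=o(D).$$

Hence $\varepsilon_n\|f\|^2\le\varepsilon_n^{1/2}$ for large $n$. Using this $f$ in (4), we obtain, for every $B$,

$$\langle\mu_B,M_B\mu_B\rangle\le CnD'^{-2s}+n\varepsilon_n^{1/2}=n^{1-2as+o(1)}.$$

Since $2as>1$, the lemma follows. □
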